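\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\title{The Price of Nonparametric Robustness\\ in the Kiefer--Weiss Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kiefer--Weiss problem is solved to within $o(1)$ observations when the expected sample size is maximized over \emph{all} i.i.d.\ distributions. With $n$ the first-order sample size, the minimax value is shown to be $n-\kappa\sqrt n+B+\Pi+o(1)$, where all constants are explicit. The first three terms give the value of the classical one-parameter problem, so the constant $\Pi$ is the entire price of abandoning the parametric model. For a normal mean and equal error probabilities, this price is $1/\pi$ of an observation. The same expansion is obtained for exponential families of any dimension. The value is attained by a truncated, nonrandomized test that runs several 2-SPRTs in parallel. Next, the observations are allowed to be arbitrarily dependent within i.i.d.\ blocks of length $r$. The saving $\kappa\sqrt n$ over the fixed-sample-size test is shown to persist for $r\ll\sqrt n$ and to collapse for $r\gg\sqrt n$, and the transition is computed in closed form.
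\end{abstract}

\section{Introduction}

The sequential probability ratio test (SPRT) has the smallest expected sample size under each of two simple hypotheses \cite{WW}. When neither hypothesis holds, it can be much slower than a fixed-sample-size test (FSST). Kiefer and Weiss \cite{KW} therefore asked for the test that minimizes the worst-case expected sample size over a parametric family.

Exact solutions are known in symmetric models \cite{Weiss,Lai} and can be sought numerically in others \cite{NNF}, but the general theory is asymptotic. Let $n$ be the first-order sample size, which is proportional to the logarithm of the error probabilities. Lorden \cite{L76} showed that his 2-SPRT minimizes the expected sample size under one fixed distribution to within $o(1)$. For one-parameter exponential families, Huffman \cite{Huffman} tuned this test to be minimax to within $o(\sqrt n)$, and Dragalin and Novikov \cite{DN} reduced the remainder to $O(1)$; see \cite{BT} for a survey. The minimax test saves about $\kappa\sqrt n$ observations over the FSST. Larger families have been treated with adaptive and generalized likelihood ratios \cite{Pavlov,LZ}, but we know of no result that determines the minimax value to within a constant beyond one parameter.

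A parametric guarantee says nothing when the model itself is wrong. Fauss, Poor and Zoubir \cite{FPZ} therefore maximized over all distributions on the sequence space. Their optimal test is randomized and untruncated, and in their examples it gains only about one observation over the FSST. This leaves a basic question, raised in \cite{FP}: how much robustness can be demanded of a sequential test before its advantage disappears?

This paper gives the following answer.
\begin{itemize}
\item Robustness against all i.i.d.\ distributions is almost free. The minimax value exceeds that of the one-parameter problem by an explicit constant, and an explicit test attains it to within $o(1)$ (Theorem~\ref{th:main}). The same theorem covers multiparameter exponential families.
\item The advantage is lost through dependence, at a range of order $\sqrt n$. We compute the saving at every range, from i.i.d.\ data to the setting of \cite{FPZ} (Theorem~\ref{th:blocks}).
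\end{itemize}

The 2-SPRT and the treatment of overshoots through a one-sided stopping problem are due to Lorden \cite{L76,L77}. The shift of the least favorable mean is Huffman's. We also use Huber's clipping of log-likelihood ratios \cite{Huber}, parallel likelihood ratios as in \cite{FT}, and betting factors as in \cite{WR}. What is new is the least favorable perturbation of the variance, a test that withstands every other perturbation, and the resulting expansions.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:problem} states the problem and the lower bound, and Section~\ref{sec:test} gives the test and the main theorems. Sections~\ref{sec:discussion}--\ref{sec:conclusion} contain a discussion, examples and open questions. The proofs are in the appendices.

\section{Notation and Assumptions}\label{sec:notation}

Under $\Hc_i$, $i\in\{0,1\}$, the observations $X_1,X_2,\ldots$ in a measurable space $\mathcal X$ are i.i.d.\ with law $P_i$. The laws $P_0\ne P_1$ are mutually absolutely continuous, and $\ell$ is a finite version of $\log(dP_1/dP_0)$. No moment conditions are imposed. A test is a possibly randomized stopping time $T$ with a decision $D\in\{0,1\}$. It is \emph{feasible} if $\Pp_0[D=1]\le\alpha$ and $\Pp_1[D=0]\le\beta$.

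The standard normal density and distribution function are $\varphi$ and $\Phi$. We put
\[
G(x)=\varphi(x)+x\Phi(x),\qquad \Dc(x,\omega)=G(x)-\omega x-\varphi(\Phi^{-1}(\omega)).
\]
Since $G'=\Phi$, the function $\Dc(\cdot,\omega)$ is strictly convex, with minimum $0$ at $\Phi^{-1}(\omega)$. The letter $C$ denotes a constant that may change from line to line.

For $\theta\in(0,1)$, let $J=-\log\E_0[e^{\theta\ell}]>0$ and $dP_\theta=e^{\theta\ell+J}dP_0$. Under $P_\theta$, the variable $\ell$ has exponential moments. Let $\mu$ and $\sigma^2$ be its mean and variance, and define
\[
V=\frac{\ell-\mu}{\sigma},\qquad \gamma=\E_\theta[V^3],\qquad g=V^2-\gamma V-1,\qquad \|f\|^2=\E_\theta[f^2].
\]
Then $g$ is orthogonal to $1$ and $V$, and $\|g\|^2=\E_\theta[V^4]-\gamma^2-1$. The divergences $I_i=D_{\mathrm{KL}}(P_\theta\|P_i)$ are $I_0=J+\theta\mu$ and $I_1=J-(1-\theta)\mu$, and
\[
\log\frac{dP_\theta}{dP_0}=I_0+\theta\sigma V,\qquad \log\frac{dP_\theta}{dP_1}=I_1-(1-\theta)\sigma V.
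\]
The ratio $I_0/I_1$ increases from $0$ to $\infty$ with $\theta$. Hence $\alpha,\beta\in(0,1)$ determine a unique $\theta$ and a unique real $n>0$ with
\[
\alpha=e^{-nI_0},\qquad \beta=e^{-nI_1}.
\]
All limits are taken along a sequence with $n\to\infty$ and $\theta\to\theta_\infty\in(0,1)$. Equivalently, $\alpha,\beta\to0$ and $\log\alpha/\log\beta$ has a positive finite limit. At the current value of $\theta$, we define
\begin{gather*}
c_0=\frac{\theta\sigma}{I_0},\qquad c_1=\frac{(1-\theta)\sigma}{I_1},\qquad c=c_0+c_1=\frac{\sigma J}{I_0I_1},\\
w_0=\frac{(1-\theta)I_0}{J},\qquad w_1=\frac{\theta I_1}{J}=1-w_0,\qquad z=\Phi^{-1}(w_0),\qquad \kappa=c\,\varphi(z).
\end{gather*}

Unless stated otherwise, we make the usual assumption of renewal theory:
\begin{itemize}
\item[(N)] Under $P_{\theta_\infty}$, the variables $\log(dP_{\theta_\infty}/dP_i)$, $i=0,1$, are nonarithmetic.
\end{itemize}
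The overshoot of the corresponding random walk over a level $y\to\infty$ then converges, in distribution and with its mean, to a variable $R_i^\infty$ with a continuous law \cite[Chapter~2]{Woodroofe}. We write $\rho_i=\E[R_i^\infty]$ and $\zeta_i=\E[e^{-R_i^\infty}]$.

\section{The Kiefer--Weiss Problem over a Class of Distributions}\label{sec:problem}

For a class $\Qc$ of distributions on $\mathcal X$, the minimax value is
\[
N(\Qc)=\inf_{(T,D)\text{ feasible}}\ \sup_{Q\in\Qc}\ \E_Q[T],
\]
where the observations are i.i.d.\ with law $Q$. We consider two kinds of classes.
\begin{itemize}
\item[(A)] $\Qc$ consists of all distributions on $\mathcal X$. We put $\bl=\ell$ and $g_\Qc=g$.
\item[(E)] $\Qc$ is an exponential family $dQ_\vartheta\propto e^{\vartheta\cdot\bl}dP_{\theta_\infty}$ whose parameter set contains a neighborhood of $0\in\mathbb R^d$. The statistic $\bl=(\ell_1,\ldots,\ell_d)$ has $\ell_1=\ell$ and a nonsingular covariance matrix. We let $g_\Qc$ be the projection of $g$ in $L^2(P_\theta)$ onto the affine functions of $\bl$.
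\end{itemize}
The classical problem is (E) with $d=1$, where $g_\Qc=0$. In all cases, $g_\Qc$ is orthogonal to $1$ and $V$. Define
\begin{equation}\label{eq:value}
N^*=n-\kappa\sqrt n+B+\Pi,\qquad \Pi=\frac{J\kappa^2}{8}\|g_\Qc\|^2,
\end{equation}
where
\begin{multline*}
B=\frac{(1-\theta)\bigl(\rho_0+\log(\zeta_0w_0)\bigr)+\theta\bigl(\rho_1+\log(\zeta_1w_1)\bigr)}{J}\\
+\frac{z^2}{J}\Bigl(c\sigma\theta(1-\theta)-\frac12\Bigr)+\kappa z\Bigl(c_0-c_1+\frac{\mu}{\sigma J}-\frac\gamma3\Bigr).
\end{multline*}
The least favorable direction will turn out to be
\[
h=zV-\tfrac12J\kappa\,g_\Qc .
\]

For comparison, an FSST needs $n-O(\log n)$ observations. Chernoff's bound shows that $\lceil n\rceil$ suffice. Conversely, by the Berry--Esseen theorem, a sum of $k$ copies of $V$ lies in a fixed bounded interval with $P_\theta$-probability at least $1/(C\sqrt k)$. A change of measure on this event gives $k\ge n-O(\log n)$.

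\subsection{Perturbed 2-SPRTs}

Both bounds on $N(\Qc)$ rest on one expansion. Let a distribution $Q$ and functions $\tilde V,u$ on $\mathcal X$ depend on $n$. We call $(Q,\tilde V,u)$ \emph{regular} if the following two conditions hold under $Q$:
\begin{itemize}
\item $\tilde V$ converges in distribution to the law of $V$ under $P_{\theta_\infty}$;
\item for every $p$, the $L^p$ norms of $\tilde V$ and $u$ are $O(1)$ and $O(n^{-1/3})$, respectively.
\end{itemize}
Let $Z^0_t$ and $Z^1_t$ be the sums, over the first $t$ observations, of
\begin{equation}\label{eq:steps}
\xi^0=I_0+\theta\sigma\tilde V+u,\qquad \xi^1=I_1-(1-\theta)\sigma\tilde V+u.
\end{equation}
Given thresholds $a_0,a_1$, put $\eta^i_t=a_i-Z^i_t$. The \emph{2-SPRT with tilt $u$} stops at
\[
T^*=\min\{t:\min(\eta^0_t,\eta^1_t)\le0\}.
\]
It decides $D=1$ if $\eta^0_{T^*}\le0$, and $D=0$ otherwise.

Write $m_i=\E_Q[\xi^i]$ and $m=(1-\theta)m_0+\theta m_1=J+\E_Q[u]$. Let $s^2$ and $\mu_3$ be the second and third moments of the centered variable
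\begin{equation}\label{eq:diff}
\frac{\xi^0}{m_0}-\frac{\xi^1}{m_1}=\frac{\sigma m}{m_0m_1}\bigl(\tilde V-\E_Q\tilde V\bigr)+\Bigl(\frac1{m_0}-\frac1{m_1}\Bigr)\bigl(u-\E_Qu\bigr).
\end{equation}
Finally, set
\begin{gather*}
\omega=\frac{(1-\theta)m_0}{m},\qquad \nu=\frac{(1-\theta)a_0+\theta a_1}{m},\qquad x=\frac{a_1/m_1-a_0/m_0}{s\sqrt\nu},\\
H(a_0,a_1)=\nu-s\sqrt\nu\,\bigl(\varphi(\Phi^{-1}(\omega))+\Dc(x,\omega)\bigr)+\frac{\mu_3}{6s^2}\,x\varphi(x).
\end{gather*}

\begin{lemma}\label{lm:walk}
Let $(Q,\tilde V,u)$ be regular and $a_i=nI_i+O(\log n)$. Then:
\begin{enumerate}
\item[(a)] $\E_Q[T^*]\le H(a_0+\rho_0,a_1+\rho_1)+o(1)$.
\item[(b)] $\E_Q[e^{\eta^i_{T^*}};\,\eta^i_{T^*}\le0]$ is at most $\zeta_0\Phi(x)+o(1)$ for $i=0$, and at most $\zeta_1\Phi(-x)+o(1)$ for $i=1$.
\item[(c)] With $d_i=\rho_i+1+\log(\zeta_iI_i)$, uniformly over all stopping times $T$ with finite mean,
\[
\E_Q\bigl[T+\min\{e^{\eta^0_T},e^{\eta^1_T}\}\bigr]\ge H(a_0+d_0,a_1+d_1)-o(1).
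\]
\end{enumerate}
Without (N), parts (a) and (c) hold with $\rho_i=0$, $\zeta_i=1$, and $O(1)$ in place of $o(1)$.
\end{lemma}

The proof is in Appendix~\ref{apx:walk}. We next evaluate $H$. Let $\hat\bl$ be $\bl$ with each coordinate clipped to $[-M,M]$, where $M=(\log n)^2$. For a polynomial $f$ in $\bl$, such as $V$, $g$ or $h$, let $\hat f$ be the same polynomial evaluated at $\hat\bl$. By the exponential tails of $\bl$, for a fixed $f$ the difference $\E_\theta\hat f-\E_\theta f$ is smaller than every power of $n$. In the next lemma, a tilde stands throughout either for a hat or for no modification.

\begin{lemma}\label{lm:H}
Suppose that
\begin{enumerate}
\item[(i)] $\E_Q\tilde f=\E_\theta f+O(n^{-1/3})$ for every monomial $f$, and $\E_Q\tilde V=O(n^{-1/2})$;
\item[(ii)] $u=n^{-1/2}\tilde h+n^{-1}q$, where every moment of $q$ under $Q$ is bounded and $\E_Qq=-\|h\|^2/2+o(1)$.
\end{enumerate}
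If $a_i=nI_i+O(1)$, then $x=\sqrt n\,\E_Q\tilde V+o(1)$ and
\begin{equation}\label{eq:coarse}
H(a_0,a_1)=n-\sqrt n\,\bigl(\kappa+c\,\Dc(x,w_0)+o(1)\bigr).
\end{equation}
If, moreover, $x=z+o(1)$ and $a_i=nI_i+\rho_i+\log(\zeta_iw_i)+\eps$ for a constant $\eps$, then
\begin{equation}\label{eq:fine}
H(a_0,a_1)=N^*+\frac\eps J-\frac\kappa2\sqrt n\,\E_Q[\tilde g-\tilde g_\Qc]-s\sqrt\nu\,\Dc(x,\omega)+o(1).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{apx:H}.

\subsection{An Asymptotically Least Favorable Distribution}

\begin{theorem}\label{th:lower}
In cases (A) and (E), the distribution $dQ\propto e^{h/\sqrt n}dP_\theta$ belongs to $\Qc$ for large $n$. Uniformly over all feasible tests, $\E_Q[T]\ge N^*-o(1)$.
\end{theorem}

\begin{proof}
In case (A), $h$ is a concave quadratic in $V$ and hence bounded above. In case (E), it is affine in $\bl$. Thus $Q\in\Qc$ for large $n$, and for every polynomial $f$,
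\begin{equation}\label{eq:tilt}
\E_Qf=\E_\theta f+n^{-1/2}\Cov_\theta(f,h)+O(1/n).
\end{equation}
Take $\tilde V=V$ and $u=\log(dQ/dP_\theta)$. The triple is regular and satisfies (i) and (ii) of Lemma~\ref{lm:H}, and $Z^i$ is the log-likelihood ratio of $Q$ against $P_i$.

Let $a_i=nI_i+\log(w_i/I_i)$. For a feasible test with $\E_Q[T]<\infty$, a change of measure gives
\[
\E_Q\bigl[\min_ie^{\eta^i_T}\bigr]\le\E_Q[e^{\eta^0_T};D=1]+\E_Q[e^{\eta^1_T};D=0]\le e^{a_0}\alpha+e^{a_1}\beta=\frac1J.
\]
By Lemma~\ref{lm:walk}(c), $\E_Q[T]\ge H(a_0+d_0,a_1+d_1)-1/J-o(1)$. We apply \eqref{eq:fine} with $\eps=1$. By \eqref{eq:tilt}, $\E_QV=z/\sqrt n+O(1/n)$ and $\E_Qu=O(1/n)$. Hence $x=z+O(n^{-1/2})$ and $\omega=w_0+O(n^{-1/2})$, so that $\Dc(x,\omega)=O(1/n)$. Also $\E_Q[g-g_\Qc]=O(1/n)$, since $g-g_\Qc$ is orthogonal to $1$ and $h$. The claim follows.
\end{proof}

\section{The Minimax Test}\label{sec:test}

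\subsection{Independent Observations}

Let $\mathcal F$ consist of the functions $\pm(\hat f-\E_\theta\hat f)$, where $f$ runs over the monomials in $\bl$ of degree between $1$ and $\log\log n$. Both the size of $\mathcal F$ and the supremum norms of its members are $n^{o(1)}$. Fix $\eps>0$. The test runs the following 2-SPRTs in parallel, all with $\tilde V=\hat V$:
\begin{itemize}
\item a \emph{main component}, with
\[
u_*=\log\bigl(1+n^{-1/2}(\hat h-\E_\theta\hat h)\bigr),\qquad a_i=nI_i+\log(\zeta_iw_i)+\eps;
\]
\item for each $f\in\mathcal F$, a \emph{guard}, with
\[
u_f=\log\bigl(1+n^{-2/5}f\bigr),\qquad a_i=nI_i+\log n.
\]
\end{itemize}
It stops as soon as some component stops and adopts that component's decision. Ties are broken in a fixed order.

\begin{theorem}\label{th:main}
In cases (A) and (E), the test above is feasible for all large $n$, and
\[
\sup_{Q\in\Qc}\E_Q[T]\le N^*+\eps/J+o(1).
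\]
If $\eps$ tends to zero slowly enough, the test is therefore minimax to within $o(1)$, and
\[
N(\Qc)=n-\kappa\sqrt n+B+\frac{J\kappa^2}{8}\|g_\Qc\|^2+o(1).
\]
Without (N), it still holds that $N(\Qc)=n-\kappa\sqrt n+O(1)$.
\end{theorem}

The proof is in Appendix~\ref{apx:main}.

\subsection{Dependent Observations}

Let $N_r$ be the minimax value when consecutive blocks of $r$ observations are i.i.d.\ with an arbitrary law on $\mathcal X^r$. The hypotheses are unchanged, and the test may stop inside a block. Thus $N_1$ is the value in case (A). Let $N_\infty$ be the value over all laws on the sequence space, which is the setting of \cite{FPZ}. Put $\Psi(s)=\frac12(s^2-1)-\log s$.

\begin{theorem}\label{th:blocks}
Let $r/\sqrt n\to\lambda\in[0,\infty]$, where $r=\infty$ is allowed. With or without (N),
\[
N_r=n-\kappa_\lambda\sqrt n+o(\sqrt n).
\]
Here $\kappa_0=\kappa$, $\kappa_\infty=0$, and for $0<\lambda<\infty$,
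\[
\kappa_\lambda=\min_{0<s\le1}\Bigl\{\kappa s+\frac{\Psi(s)}{J\lambda}\Bigr\}=\frac\kappa2\Bigl(e^{-\psi}+\frac{\psi}{\sinh\psi}\Bigr),\qquad \sinh\psi=\frac{J\kappa\lambda}{2}.
\]
\end{theorem}

The minimum is attained at $s=e^{-\psi}$. The proof is in Appendix~\ref{apx:blocks}.

\section{Discussion}\label{sec:discussion}

Under the hardest distributions, a sequential test gains by stopping early whenever the log-likelihood ratio happens to fluctuate to one side. The gain is proportional to the standard deviation of that ratio, so an adversary wants to reduce its variance. Doing so moves the data away from both hypotheses, and a test can use this as evidence. The balance is struck at a variance reduction of order $n^{-1/2}$ for i.i.d.\ data. With blocks, the adversary pays only once per block, and for $r\asymp\sqrt n$ it can afford to shrink the standard deviation by a constant factor $s$.

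\begin{itemize}
\item In case (A), $\Pi$ is proportional to $\E_\theta[V^4]-\gamma^2-1$, the slack in Pearson's inequality between kurtosis and skewness. It vanishes exactly when $\ell$ takes two values almost surely.

\item In case (E), additional parameters matter only through $g_\Qc$. A single additional parameter, with sufficient statistic $\ell^2$, already incurs the full nonparametric price.

\item The gain is concave in the variance, whereas an expected log-likelihood ratio is linear in $Q$. This is why the main component is supplemented by guards. The classical 2-SPRT can lose the entire $\sqrt n$ term. For a normal mean with $\alpha=\beta$, it takes $n+O(1)$ observations when all of them equal the midpoint of the two means.

\item By Theorems~\ref{th:lower} and~\ref{th:main}, the infimum over tests and the supremum over $Q$ can be interchanged at a cost of $o(1)$. No mixture of distributions and no randomized stopping rule is needed at this accuracy.
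\end{itemize}

\section{Examples}\label{sec:examples}

Let $P_0=\mathcal N(0,1)$ and $P_1=\mathcal N(\sigma,1)$. Then $J=\theta(1-\theta)\sigma^2/2$, $w_0=\theta$, $c=2/(\theta(1-\theta)\sigma)$ and $\|g\|^2=2$. The price of robustness against all i.i.d.\ distributions is
\[
\Pi=\frac{\varphi(\Phi^{-1}(\theta))^2}{2\theta(1-\theta)},
\]
whatever the effect size $\sigma$. For $\alpha=\beta$, Theorem~\ref{th:main} in case (A) reads
\[
N(\Qc)=\frac{8}{\sigma^2}\biggl(\log\frac1{2\alpha}-2\sqrt{\frac1\pi\log\frac1\alpha}+\rho_0+\log\zeta_0\biggr)+\frac1\pi+o(1).
\]
The classical value is the same expression without the term $1/\pi$. The least favorable distribution of Theorem~\ref{th:lower} is normal, with variance $1-\sigma/\sqrt{2\pi n}+O(1/n)$.

For $\mathrm{Bernoulli}(1/3)$ against $\mathrm{Bernoulli}(2/3)$ with $\alpha=\beta$, assumption (N) holds because $\log(3/2)/\log(3/4)$ is irrational. Here $\Pi=0$, as it must be, since every distribution on $\{0,1\}$ is Bernoulli. In both examples, Theorem~\ref{th:blocks} shows that the saving drops from order $\sqrt n$ to $o(\sqrt n)$ when arbitrary sequences are admitted. This is consistent with the small gains reported in \cite{FPZ}.

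\section{Conclusion and Outlook}\label{sec:conclusion}

Up to a constant number of observations, the savings of the Kiefer--Weiss test do not depend on a parametric model. They require only that dependence has range $o(\sqrt n)$, in the block sense considered here.

The results are asymptotic. The guards were chosen to keep the proof short and have not been tuned for moderate error probabilities. We have not determined the saving beyond $o(\sqrt n)$ when $r\gg\sqrt n$, nor the constant term in the arithmetic case. Composite hypotheses and stationary forms of dependence are natural next steps.

\appendix

\section{Proof of Lemma~\ref{lm:walk}}\label{apx:walk}

All expectations in this appendix refer to $Q$. Let $\tau_i(y)$ be the first time that $Z^i_t\ge y$, and let $R_i(y)$ be the overshoot. Lorden's inequality \cite{L70} states that $\E R_i(y)^p\le\frac{p+2}{p+1}\E|\xi^i|^{p+1}/m_i$ for $y\ge0$. Together with Wald's identity, it gives
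\begin{equation}\label{eq:lorden}
\E R_i(y)^2\le C,\qquad \E\tau_i(y)=\frac{y+\E R_i(y)}{m_i}\le C(1+y).
\end{equation}

We first need an Edgeworth formula that requires no smoothness.

\begin{lemma}\label{lm:edge}
Let $\delta_1,\ldots,\delta_k$ be i.i.d.\ with mean zero, variance $s^2\ge1/C$, third moment $\mu_3$ and fourth moment at most $C$. Uniformly in $x$,
\[
\E\Bigl(xs\sqrt k+\sum_j\delta_j\Bigr)^+=s\sqrt k\,G(x)-\frac{\mu_3}{6s^2}x\varphi(x)+O(k^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $s=1$, and let $\chi$ be the characteristic function of $\delta_1$. The main term is the integral of $y\mapsto(x\sqrt k+y)^+$ against the signed measure with Fourier transform
\[
\chi_k(\lambda)=e^{-k\lambda^2/2}\bigl(1+k\mu_3(\mathrm i\lambda)^3/6\bigr).
\]
This measure has mass one and mean zero. Since $2y^+=y+|y|$ and $|y|=\pi^{-1}\int(1-\cos\lambda y)\lambda^{-2}d\lambda$, the error is at most $\int|\chi^k-\chi_k|\lambda^{-2}d\lambda$.

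By Taylor's formula, there is a fixed $\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$,
\[
|\chi|\le e^{-\lambda^2/4},\qquad |\chi^k-\chi_k|\le C(k\lambda^4+k^2\lambda^6)e^{-k\lambda^2/4}.
\]
This range contributes $O(k^{-1/2})$. Outside it, $\chi_k$ contributes an exponentially small amount. Moreover, $|\chi|^{2\lfloor k/2\rfloor}$ is a characteristic function, and the triangular kernel has a nonnegative Fourier transform. Hence
\[
\int(1-|v|/\lambda_0)^+\,|\chi(\lambda+v)|^{2\lfloor k/2\rfloor}\,dv
\]
is largest at $\lambda=0$, where it is $O(k^{-1/2})$. So the integral of $|\chi|^k$ over any interval of length $\lambda_0$ is $O(k^{-1/2})$. Summing these bounds with weight $\lambda^{-2}$ finishes the proof.
\end{proof}

Next, we follow the walks until one of them comes close to its threshold. Put $b=n^{0.01}$.

\begin{lemma}\label{lm:arrival}
Fix $K>0$ and any bounded $d_0,d_1$. Let $T_K=\min\{t:\min_i\eta^i_t\le K\}$ and $Y=\min_i(\eta^i_{T_K}+d_i)/m_i$. Then
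\begin{gather*}
\E[T_K+Y]=H(a_0+d_0,a_1+d_1)+o(1),\\
\Pp\bigl[\max_i\eta^i_{T_K}\le b\bigr]=o(1),\qquad \Pp\bigl[\eta^0_{T_K}\le K\bigr]=\Phi(x)+o(1).
\end{gather*}
\end{lemma}

\begin{proof}
Evaluate $\nu$ and $x$ at $a_i+d_i$. This changes $x$ by $o(1)$. The processes
\[
\Lambda^i_t=t+(\eta^i_t+d_i)/m_i
\]
are random walks with zero drift. Let $\Delta=\Lambda^1-\Lambda^0$ and $\bar\Lambda=\omega\Lambda^0+(1-\omega)\Lambda^1$. Then $\Delta$ has steps \eqref{eq:diff} and starts at $xs\sqrt\nu$, while $\bar\Lambda$ has steps $-(u-\E u)/m$ and starts at $\nu\sim n$. Also,
\begin{equation}\label{eq:min}
\min_i\Lambda^i=\bar\Lambda-\Delta^++\omega\Delta.
\end{equation}

Put $\nu'=\lceil\nu+n^{0.3}\rceil$. Apply Markov's inequality and the Marcinkiewicz--Zygmund inequality with arbitrarily high moments. Outside an event whose probability is smaller than every power of $n$, the following then hold up to time $\nu'$:
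\begin{itemize}
\item all steps $\xi^i$ are at most $b$ in absolute value;
\item neither $Z^i$ falls by more than $b$ over any time interval;
\item $|\bar\Lambda_t-\nu|\le n^{0.2}$.
\end{itemize}
Call this the good event. On it, $T_K\le\nu'$, since otherwise $\bar\Lambda_{\nu'}\ge\nu'-C$.

Suppose that, on the good event, $T_K\le t\le\nu'$ and $|\Delta_t|\le b^2$. Then $\min_i\eta^i_t\le K+b$, so $\bar\Lambda_t\le t+2b^2$, and hence $t\ge\nu-n^{0.3}$. For such $t$, the Berry--Esseen theorem gives $\Pp[|\Delta_t|\le b^2]\le Cb^2/\sqrt n$. Therefore
\begin{equation}\label{eq:tie}
\sum_{t\le\nu'}\Pp\bigl[T_K\le t,\ |\Delta_t|\le b^2\bigr]=O(n^{-0.18}).
\end{equation}

On the good event, $\max_i\eta^i_{T_K}\le b$ implies $|\Delta_{T_K}|\le b^2$. So the second claim follows from \eqref{eq:tie}. When $\max_i\eta^i_{T_K}>b$, the events $\{\eta^0_{T_K}\le K\}$ and $\{\Delta_{T_K}>0\}$ coincide. By \eqref{eq:tie}, $\Delta$ changes sign between $T_K$ and $\nu'$ with probability $o(1)$. The third claim now follows from the normal approximation of $\Delta_{\nu'}$.

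For the first claim, $\E T_K=O(n)$ by \eqref{eq:lorden}, so $\Lambda^i_{T_K}$ and $\Lambda^i_{\nu'}$ have second moments $O(n^2)$. By the Cauchy--Schwarz inequality, we may replace $T_K$ by $T'=T_K\wedge\nu'$ in $\E\min_i\Lambda^i_{T_K}$. With $\delta=\Delta_{t+1}-\Delta_t$,
\[
0\le\Delta_{t+1}^+-\Delta_t^+-\bm1\{\Delta_t>0\}\delta\le|\delta|\,\bm1\{|\Delta_t|\le b^2\}+|\delta|\,\bm1\{|\delta|>b^2\}.
\]
Summing over $T'\le t<\nu'$ and using \eqref{eq:tie} gives $\E\Delta^+_{T'}=\E\Delta^+_{\nu'}+o(1)$. By \eqref{eq:min} and optional stopping,
\[
\E[T_K+Y]=\nu-\E\Delta^+_{\nu'}+\omega xs\sqrt\nu+o(1).
\]
Apply Lemma~\ref{lm:edge} with $k=\nu'$. For fixed $\Delta_0$, the main term in that lemma has derivative $O(k^{-1/2})$ in $k$. So $\nu'$ may be replaced by $\nu$, and the first claim follows.
\end{proof}

The last lemma treats the remaining steps.

\begin{lemma}\label{lm:last}
Assume (N), and let $d_i$ be as in Lemma~\ref{lm:walk}(c). For every $\eps>0$, all large $K$, and all $n$ large in terms of $K$, the following hold for $y\in[K/2,K]$:
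\[
|\E R_i(y)-\rho_i|\le\eps,\qquad |\E e^{-R_i(y)}-\zeta_i|\le\eps,
\]
and, for all $y'\ge b$ and all stopping times $T$,
\[
\E\bigl[T+\min\{e^{y-Z^i_T},e^{y'-Z^{1-i}_T}\}\bigr]\ge(y+d_i)/m_i-\eps.
\]
\end{lemma}

\begin{proof}
Take $i=0$; the other case is symmetric. Couple the walks for different $n$ so that their steps converge almost surely. Let $\xi$, $I$, $\tau$ and $R$ denote the step, drift, passage time and overshoot of the limit of $Z^0$.

If $y_n\to y$, then $R_0(y_n)\to R(y)$ on the event $\{R(y)>0\}$. The probability of this event tends to one as $y\to\infty$, since $R^\infty_0$ has no atom at zero. The first two bounds follow from \eqref{eq:lorden}, the renewal theorem and the compactness of $[K/2,K]$.

For the third bound, define $v_n^0=0$, $v^0=0$ and
\begin{align*}
v_n^{k+1}(y,y')&=\min\{e^y,\ e^{y'},\ 1+\E v_n^k(y-\xi^0,y'-\xi^1)\},\\
v^{k+1}(y)&=\min\{e^y,\ 1+\E v^k(y-\xi)\}.
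\end{align*}
By induction on $k$, the expectation to be bounded is at least $v_n^k(y,y')$. By induction and bounded convergence, $v_n^k(y_n,y_n')\to v^k(y)$ whenever $y_n\to y$ and $y'_n\to\infty$.

The functions $v^k$ are nonnegative and concave in $e^y$. They increase to a limit $v$ that satisfies $v(y)=\min\{e^y,1+\E v(y-\xi)\}$. The limit is continuous, so by Dini's theorem the convergence is uniform on compact sets. Comparison with stopping at $\tau(y)$ gives $v(y)\le C(1+y^+)$. Since $e^{-y}v(y)$ is nonincreasing and equals one for $y\le0$, the set $\{y:v(y)=e^y\}$ is a half-line $(-\infty,y^*]$ with $y^*$ finite.

Iterate the equation for $v$ up to time $\tau(y-y^*)$. Fatou's lemma gives, as $y\to\infty$,
\[
v(y)\ge\E\tau(y-y^*)+e^{y^*}\E e^{-R(y-y^*)}=\frac{y-y^*+\rho_0}{I}+\zeta_0e^{y^*}+o(1).
\]
Minimizing over $y^*$ shows that $v(y)\ge(y+\rho_0+1+\log(\zeta_0I))/I-o(1)$. Now choose $K$, then $k$, and then $n$ large.
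\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:walk}]
Fix $\eps>0$ and a large $K$. Let
\[
\Gc_i=\{\eta^i_{T_K}\in[K/2,K],\ \eta^{1-i}_{T_K}>b\},\qquad \Gc=\Gc_0\cup\Gc_1.
\]
The overshoot $K-\min_i\eta^i_{T_K}$ has second moment at most $C$ by \eqref{eq:lorden}, where $C$ does not depend on $K$. With Lemma~\ref{lm:arrival}, this gives
\begin{equation}\label{eq:bad}
\Pp[\Gc^c]\le C/K^2+o(1),\qquad \E\bigl[K+|Y|;\,\Gc^c\bigr]\le C/K+o(1).
\end{equation}
On $\Gc_i$, we have $Y=(\eta^i_{T_K}+d_i)/m_i$ for large $n$. In each part below, we condition on the past at time $T_K$, apply \eqref{eq:bad} and Lemma~\ref{lm:arrival}, and then let $n\to\infty$, $K\to\infty$ and $\eps\to0$ in this order.

(a) Take $d_i=\rho_i$. The conditional mean of $T^*-T_K$ is always at most $CK$. On $\Gc$, it is at most $Y+C\eps$, by \eqref{eq:lorden} and Lemma~\ref{lm:last}.

(b) The integrand is at most one. On $\Gc_i$, its conditional mean is at most $\zeta_i+\eps$. On $\Gc_{1-i}$, its conditional mean is $o(1)$: the test ends after $O_P(1)$ further steps, while $Z^i$ is still at distance at least $b$ from its threshold at time $T_K$.

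(c) If $T<T_K$, then $y=\min_i\eta^i_T>K$. Continuing until $T^*$ instead has conditional cost at most $C(1+y)+1\le e^y$. We may therefore assume that $T\ge T_K$. The conditional cost incurred after $T_K$ is nonnegative. On $\Gc$, it is at least $Y-\eps$ by Lemma~\ref{lm:last}.

Without (N), keep $K$ fixed. Then $\E|Y|=O(1)$, and the bounds $CK$ in (a) and $0$ in (c) give the stated result.
\end{proof}

\section{Proof of Lemma~\ref{lm:H}}\label{apx:H}

Write $y=\E_Q\tilde V$ and $a_i=nI_i+k_i$. Since $\E_\theta h=0$ and $\E_\theta[Vh]=z$, assumptions (i) and (ii) give
\[
\E_Qu=O(n^{-5/6}),\qquad \E_Qu^2=O(1/n),\qquad \Cov_Q(\tilde V,u)=(z+o(1))/\sqrt n.
\]
We have $m_0=I_0(1+c_0y)+\E_Qu$, $m_1=I_1(1-c_1y)+\E_Qu$, and $1/I_0-1/I_1=-c\mu/(\sigma J)$. Substitution into \eqref{eq:diff} and the definitions yields
\begin{align*}
\nu&=n+\frac{(1-\theta)k_0+\theta k_1-n\E_Qu}{J}+o(1),\\
\omega&=w_0+\frac{\theta(1-\theta)\sigma y}{J}+o(n^{-1/2}),\\
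s&=c\Bigl(1+\frac{\E_Q\tilde V^2-1}{2}-(c_0-c_1)y-\frac{\mu z}{\sigma J\sqrt n}\Bigr)+o(n^{-1/2}).
\end{align*}
It also yields $\sqrt\nu=\sqrt n+o(1)$, $x=\sqrt n\,y+o(1)$ and $\mu_3/s^2=c\gamma+o(1)$. This proves \eqref{eq:coarse}.

Now let $\sqrt n\,y=z+o(1)$. The derivative of $\varphi(\Phi^{-1}(\omega))$ is $-\Phi^{-1}(\omega)$, and $\E_Q\tilde V^2-1=\E_Q\tilde g+\gamma y$. Hence
\begin{multline*}
-s\sqrt\nu\,\varphi(\Phi^{-1}(\omega))=-\kappa\sqrt n-\frac\kappa2\sqrt n\,\E_Q\tilde g\\
+\kappa z\Bigl(c_0-c_1+\frac{\mu}{\sigma J}-\frac\gamma2\Bigr)+\frac{c\sigma\theta(1-\theta)z^2}{J}+o(1).
\end{multline*}
The last term of $H$ is $\kappa\gamma z/6+o(1)$. Finally, $\|h\|^2=z^2+J^2\kappa^2\|g_\Qc\|^2/4$, so (ii) gives
\[
-\frac{n\E_Qu}{J}=-\frac{z^2}{2J}+\frac\kappa2\sqrt n\,\E_Q\tilde g_\Qc+\Pi+o(1).
\]
Adding these terms gives \eqref{eq:fine}.

\section{Proof of Theorem~\ref{th:main}}\label{apx:main}

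\paragraph{Feasibility.}
Every tilt satisfies $\E_\theta e^u=1$ and $\sup|u|\le n^{-1/3}$. Since $(1-\theta)\xi^0+\theta\xi^1=J+u$, every component stops by time $2n$.

The measures $e^{J+\theta\hat\ell}dP_0$ and $P_\theta$ agree on $\{|\ell|\le M\}$. Each gives the complement a mass of at most $Ce^{-M/C}$. Thus $e^{\xi^0}dP_0$ is within $O(n^{-3})$ of $dQ_u=e^udP_\theta$ in total variation, and their $t$-fold products are within $O(n^{-2})$ for $t\le2n$. Change measure on each event $\{T^*=t,D=1\}$ and sum over $t$. Uniformly over the components, we obtain
\[
\Pp_0[D=1]\le e^{-a_0}\Bigl(\E_{Q_u}\bigl[e^{\eta^0_{T^*}};\,\eta^0_{T^*}\le0\bigr]+O(1/n)\Bigr).
\]

The guards together therefore contribute at most $n^{-1+o(1)}\alpha$. For the main component, $(Q_{u_*},\hat V,u_*)$ is regular and satisfies (i) and (ii) of Lemma~\ref{lm:H}, with $\sqrt n\,\E_{Q_{u_*}}\hat V=z+o(1)$. So $x=z+o(1)$, and Lemma~\ref{lm:walk}(b) bounds its error probability by $(e^{-\eps}+o(1))\alpha$. The total is below $\alpha$ for large $n$. The argument for $\beta$ is symmetric.

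\paragraph{Expected sample size.}
Let $Q=Q_n\in\Qc$ be arbitrary. It suffices to consider subsequences along which
\begin{equation}\label{eq:slow}
\E_Q[T]\ge n-\kappa\sqrt n-C.
\end{equation}
The same bound then holds for the stopping time of each component. Put $y=\E_Q\hat V$ and $\delta=\max_{f\in\mathcal F}\E_Qf\ge0$.

\emph{Step 1: $Q$ is close to $P_\theta$.} Consider the guard that attains $\delta$. Its tilt satisfies
\[
\E_Qu=n^{-2/5}\delta+O(n^{-4/5+o(1)}).
\]
Let $i=0$ if $y\ge0$, and $i=1$ otherwise. Then
\[
m_i\ge I_i+|y|/C+n^{-2/5}\delta-n^{-3/4}.
\]
The steps are bounded by $CM$, so Wald's identity gives $\E_Q[T]\le(a_i+CM)/m_i$. By \eqref{eq:slow}, $m_i\le I_i+O(n^{-1/2})$. Hence $y=O(n^{-1/2})$ and $\delta=O(n^{-1/10})$.

In particular, all moments of $\hat\bl$ under $Q$ converge to those of $\bl$ under $P_{\theta_\infty}$. The latter law is determined by its moments. So $\hat\bl$ converges to it in distribution, and $(Q,\hat V,u)$ is regular for this guard and for the main component.

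\emph{Step 2: the rate improves.} For the same guard, $\E_Qu=O(n^{-1/2})$. Consequently,
\begin{gather*}
\nu=n-n^{3/5}\delta/J+O(n^{1/4}),\qquad \sqrt\nu=\sqrt n+O(1),\\
\omega=w_0+O(n^{-1/2}),\qquad s=c+O(\delta+n^{-1/3}).
\end{gather*}
Since $\Dc\ge0$, Lemma~\ref{lm:walk}(a) gives
\[
\E_Q[T]\le n-\kappa\sqrt n-n^{3/5}\delta/J+O(\sqrt n\,\delta+n^{1/4}).
\]
Comparison with \eqref{eq:slow} shows that $\delta=O(n^{-1/3})$. Thus (i) of Lemma~\ref{lm:H} holds. Assumption (ii) holds for $u_*$ by Taylor's formula.

\emph{Step 3: the main component.} By Lemma~\ref{lm:walk}(a), \eqref{eq:coarse} and \eqref{eq:slow}, we have $\Dc(x,w_0)\to0$, that is, $x=z+o(1)$. Now \eqref{eq:fine} gives
\[
\E_Q[T]\le N^*+\frac\eps J-\frac\kappa2\sqrt n\,\E_Q[\hat g-\hat g_\Qc]+o(1).
\]
In case (A), the expectation on the right is zero, and we are done.

In case (E), write $Q=Q_{\vartheta_n}$. The statistics $\bl$ and $\hat\bl$ differ only when a coordinate of $\hat\bl$ equals $\pm M$, so $\bl$ also converges in distribution. We claim that $\vartheta_n\to0$. Otherwise, along a subsequence, $|\vartheta_n|\ge\eps'$ for some small $\eps'>0$, and $e_n=\vartheta_n/|\vartheta_n|\to e$. For a unit vector $e'$, the integral $\int\arctan(e'\cdot\bl)\,dQ_{ae'}$ is strictly increasing in $a$. Using this with $e'=e_n$ and passing to the limit gives
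\[
\int\arctan(e\cdot\bl)\,dP_{\theta_\infty}\ge\int\arctan(e\cdot\bl)\,dQ_{\eps'e},
\]
which contradicts the strict monotonicity for $e'=e$.

Hence $\bl$ has uniformly bounded exponential moments under $Q$, and clipping changes the mean of a fixed polynomial by $O(1/n)$. The map from $\vartheta$ to the mean of $\bl$ is a diffeomorphism near $0$. By Step~2, $\vartheta_n$ is therefore within $O(n^{-1/3})$ of the parameter of $P_\theta$. At that parameter, the function $\vartheta\mapsto\int(g-g_\Qc)\,dQ_\vartheta$ vanishes, and so does its gradient $\Cov_\theta(g-g_\Qc,\bl)$. It follows that $\E_Q[\hat g-\hat g_\Qc]=O(n^{-2/3})$, which proves the upper bound.

A diagonal argument lets $\eps$ tend to zero, and Theorem~\ref{th:lower} gives the matching lower bound.

Without (N), put $\rho_i=0$ and $\zeta_i=1$, and choose $\eps$ so that $e^\eps\min_iw_i\ge2$. The test is then feasible without Lemma~\ref{lm:walk}(b), since the integrand there is at most one. Steps 1--3 and the proof of Theorem~\ref{th:lower} hold with $O(1)$ in place of $o(1)$.

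\section{Proof of Theorem~\ref{th:blocks}}\label{apx:blocks}

First let $0<\lambda<\infty$, and put $k=\lfloor n/r\rfloor\sim\sqrt n/\lambda$. Let $S_t=\sum_{j\le t}V(X_j)$. Define the block statistics $W=S_r/\sqrt r$ and $W^*=\max_{t\le r}|S_t|$. For a function $u$ on $\mathcal X^r$ with $\E_\theta e^u=1$, let $U_t$ be the sum of $u$ over the blocks completed by time $t$. Put
\[
Z^0_t=I_0t+\theta\sigma S_t+U_t,\qquad Z^1_t=I_1t-(1-\theta)\sigma S_t+U_t.
\]
Then $\max_iZ^i_t/I_i=t+\Gamma(S_t,U_t)$, where
\[
\Gamma(y,v)=\max\Bigl\{c_0y+\frac v{I_0},\ -c_1y+\frac v{I_1}\Bigr\}=\frac vJ+\max\{w_1\Delta,\,-w_0\Delta\}
\]
and $\Delta=cy+v/I_0-v/I_1$. With $\mathsf N$ standard normal, the properties of $\Dc$ give
\begin{equation}\label{eq:gauss}
\min_y\E\,\Gamma(y+s\mathsf N,v)=\frac vJ+\kappa s,\qquad s\ge0.
\end{equation}
In limiting statements, all constants are evaluated at $\theta_\infty$.

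\paragraph{Lower bound.}
Fix $s\in(0,1)$. Let $v=\Psi(s)/\lambda$, and let $y$ attain the minimum in \eqref{eq:gauss}. Take the block law $dQ=e^udP_\theta^r$ with
\[
u=-\tfrac12(s^{-2}-1)W^2+qW-\text{const}.
\]
For bounded $q$, we have $u\le C$. By the central limit theorem, the law of $W$ under $Q$ converges with all moments to $\mathcal N(qs^2,s^2)$, uniformly for bounded $q$. By continuity in $q$, we can choose $q=q_n\to0$ such that $\E_QW=y/\sqrt k$. Then $\E_Qu\to\Psi(s)$, and
\[
(S_{kr},U_{kr})/\sqrt n\ \Rightarrow\ (y+s\mathsf N,\,v).
\]

Since $Q\le CP_\theta^r$, we have $\E_Q(W^*)^2\le Cr$. Together with Doob's inequality at block ends, this shows that
\[
\Xi=\max_{t\le2n}|\Gamma(S_t,U_t)|/\sqrt n
\]
is bounded in $L^2$. For fixed $L$, the window $|t-n|\le L\sqrt n$ meets a bounded number of blocks. So $\Gamma(S_t,U_t)=\Gamma(S_{kr},U_{kr})+o_P(\sqrt n)$ uniformly in this window.

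Let $\tau$ be the first time that $Z^i_t\ge nI_i-n^{1/4}$ for some $i$, truncated at $\lfloor2n\rfloor$. The log-likelihood ratio of $Q$ against $P_i$ at time $t$ is at most $Z^i_t+C$. A change of measure shows that every feasible test has $Q[T<\tau]\le Ce^{-n^{1/4}}$. Hence $\E_QT\ge\E_Q\tau-o(1)$.

By the definition of $\tau$, we have $|n-\tau|\le\sqrt n\,\Xi+Cn^{1/4}$. So $(n-\tau)/\sqrt n$ is uniformly integrable, and it is at most $\Gamma(S_{kr},U_{kr})/\sqrt n+o_P(1)$. By \eqref{eq:gauss},
\[
\limsup\frac{n-N_r}{\sqrt n}\le\kappa s+\frac{\Psi(s)}{J\lambda}.
\]
Now minimize over $s$.

\paragraph{Upper bound.}
Define $S$, $W$ and $W^*$ with $\hat V$ in place of $V$. Fix $\eps>0$, and choose $s_0\in(0,1)$ with $-\frac12-\log s_0\ge J\kappa\lambda$. Choose a fine finite grid in $[s_0,1]$ that contains both endpoints, and a large constant $L_0$. Run in parallel the tests that stop when $Z^i_t\ge nI_i+2\log n$ for some $i$, with the following tilts:
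\begin{align*}
u_s&=-\tfrac12(s^{-2}-1)\min\{W^2,L_0^2\}-\text{const} &&\text{for $s$ in the grid},\\
u_A&=\tfrac17(\log n)\bm1_A-\text{const} &&\text{with } A=\{W^*>n^{1/3}\}.
\end{align*}
For large $L_0$ and $n$, the constant in $u_s$ is at most $\log s+\eps$. By Kolmogorov's inequality, $P^r_\theta(A)=O(n^{-1/6})$, so the constant in $u_A$ is $o(1)$.

The component with $s=1$ has $u=0$ and ensures that $T\le n+O(\log n)$. The total variation bound in Appendix~\ref{apx:main} gives $\E_ie^{Z^i_t}\le1+o(1)$ under $\Hc_i$ for $t\le2n$. By Markov's inequality and a union bound over times and components, the test is feasible for large $n$.

Let $Q=Q_n$ be arbitrary block laws. We pass to subsequences freely. We may assume that $\E_Q[n-T]\le\kappa\sqrt n$, so that $(n-T)/\sqrt n$ is tight.

First, $Q(A)\to0$. Otherwise, along a subsequence and with probability tending to one, the component $u_A$ has $U_t\ge\sqrt n\log n/C$ for all $t\in[n/2,2n]$. As $\Gamma(y,v)\ge v/J$, it then stops by time $n-\sqrt n\log n/C$, which contradicts tightness.

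It follows that $S_t=S_{kr}+o_P(\sqrt n)$ uniformly in each window $|t-n|\le L\sqrt n$. The tilts $u_s$ are bounded. So in the same window $U_t/\sqrt n\to v_s$ in probability, where $v_s=\lim\E_Qu_s/\lambda$. The function $\Gamma(\cdot,v_s)$ is bounded below, and therefore, for every $L$ and every $s$ in the grid,
\begin{equation}\label{eq:gain}
\frac{n-T}{\sqrt n}\ge\min\bigl\{L,\ \Gamma(S_{kr}/\sqrt n,v_s)\bigr\}-o_P(1).
\end{equation}

Taking $s=1$ shows that $S_{kr}/\sqrt n$ is tight. Hence we may assume that $k^{-1/2}\sum_{j\le k}W_j$ converges in distribution. This is a null array because $Q(A)\to0$. Its limit is thus infinitely divisible, of the form $s_*\mathsf N+\mathsf S$ with $\mathsf S$ independent of $\mathsf N$. Here $s_*^2$ is the Gaussian variance; let $\varpi$ be the L\'evy measure. We use the convergence criterion for i.i.d.\ arrays \cite[Chapter~15]{Kallenberg}. For all but countably many $a>0$, it states that $kQ[|W|>a\sqrt k]$ converges to a finite limit and that
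\[
\E_Q[W^2;\,|W|\le a\sqrt k]\to s_*^2+\int_{|y|\le a}y^2\,\varpi(dy).
\]
Letting $a\to0$ gives $\limsup\E_Q\min\{W^2,L_0^2\}\le s_*^2$. Hence
\[
\lambda v_s\ge-\tfrac12(s^{-2}-1)s_*^2-\log s-\eps .
\]

Apply Fatou's lemma in \eqref{eq:gain}, let $L\to\infty$, and use \eqref{eq:gauss} conditionally on $\mathsf S$. This yields
\[
\liminf\frac{\E_Q[n-T]}{\sqrt n}\ge\kappa s_*+\max_s\frac{v_s}{J}.
\]
There are three cases.
\begin{itemize}
\item If $s_*\ge1$, the choice $s=1$ gives at least $\kappa$.
\item If $s_*\le s_0$, the choice $s=s_0$ gives at least $\kappa-\eps/(J\lambda)$.
\item Otherwise, the grid point nearest to $s_*$ gives at least $\kappa s_*+(\Psi(s_*)-2\eps)/(J\lambda)$.
\end{itemize}
Each of these is at least $\kappa_\lambda-2\eps/(J\lambda)$. Since $\eps$ is arbitrary, the theorem holds for $0<\lambda<\infty$.

\paragraph{The endpoints.}
Let $\lambda=0$. For each $\lambda'>0$, there is a multiple $r'$ of $r$ with $r'/\sqrt n\to\lambda'$, and $N_1\le N_r\le N_{r'}$. Apply Theorem~\ref{th:main} to $N_1$ and let $\lambda'\to0$.

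Let $\lambda=\infty$. The FSST gives $N_r\le\lceil n\rceil$. For the lower bound, fix $\lambda'$ and put $r'=\lceil\lambda'\sqrt n\rceil$. Fill each block with as many independent subblocks of length $r'$ as fit, each with the law used in the lower bound for $\lambda'$. Fill the remaining positions with independent draws from $P_\theta$. These draws make up $o(n)$ of the first $2n$ observations. They contribute nothing to $U_t$, and their largest contribution to $S_t$ is $o(\sqrt n)$ in $L^2$. By time $n$, there are $(1+o(1))n/r'$ completed subblocks. The lower bound argument therefore applies, with $kr$ replaced by the end of the last of these, and gives $\limsup(n-N_r)/\sqrt n\le\kappa_{\lambda'}$. Letting $\lambda'\to\infty$ completes the proof.

\end{document}
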